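\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\discr}{\operatorname{discr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sigmaEss}{\sigma_{\mathrm{ess}}}
\newcommand{\sigmaAC}{\sigma_{\mathrm{ac}}}
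\newcommand{\sprod}[2]{\langle {#1}, {#2} \rangle}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Jacobi matrices in the Jordan block case]
{The spectrum of periodically modulated Jacobi matrices in the Jordan block case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider periodically modulated Jacobi matrices whose transfer matrices over a period tend to a non-trivial Jordan block. By an exact discrete Liouville transformation we extend the description of their spectrum due to \'Swiderski and Trojan to a larger class, which allows quadratic and faster growth as well as rough entries. We decide when these operators are semi-bounded, and we prove a converse theorem of Denisov--Rakhmanov type. For tempered parameters we remove the growth condition and the compatibility condition. If the rescaled discriminant merely converges, the formula for the essential spectrum holds except in two cases, and we construct counterexamples in both.
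\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}
Let $(a_n : n \in \NN_0)$ be a positive sequence and $(b_n : n \in \NN_0)$ a real one. They are the \emph{Jacobi parameters} of the tridiagonal matrix $\calA$ given by
\[
	(\calA u)_n = a_{n-1} u_{n-1} + b_n u_n + a_n u_{n+1}, \qquad n \geq 0,
\]
where the first term is absent for $n = 0$. The \emph{Jacobi operator} $A$ is the closure in $\ell^2(\NN_0)$ of the restriction of $\calA$ to finitely supported sequences. When $A$ is self-adjoint, $\mu$ stands for the spectral measure of the first basis vector $\delta_0$, and $\mu'$ for the density of its absolutely continuous part.

The parameters are \emph{$N$-periodically modulated} if $a_n \to \infty$ and, for some $N$-periodic sequences $\alpha_n > 0$ and $\beta_n \in \RR$, both
\[
	\xi_n = \frac{\alpha_{n-1}}{\alpha_n} - \frac{a_{n-1}}{a_n}
	\qquad\text{and}\qquad
	\zeta_n = \frac{\beta_n}{\alpha_n} - \frac{b_n}{a_n}
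\]
tend to zero. This class goes back to Janas and Naboko \cite{JN}. We write
\[
	B_n(x) = \begin{pmatrix} 0 & 1 \\ -\frac{a_{n-1}}{a_n} & \frac{x - b_n}{a_n} \end{pmatrix},
	\qquad
	X_n(x) = B_{n+N-1}(x) \cdots B_{n+1}(x) B_n(x).
\]
The same matrices built from $(\alpha_n)$ and $(\beta_n)$ are denoted by $\frakB_n$ and $\frakX_n$, and $\frakA$ is the periodic Jacobi operator on $\ell^2(\ZZ)$ with these parameters. For regular parameters and self-adjoint $A$, the spectrum is the real line if $|\tr \frakX_0(0)| < 2$, and it is discrete if $|\tr \frakX_0(0)| > 2$; see the introduction of \cite{ST2} for an account. Our subject is the \emph{Jordan block case}:
\begin{equation}
	\label{eq:J}
	\tr \frakX_0(0) = 2 \varepsilon \quad\text{with } \varepsilon \in \{-1, 1\},
	\qquad\text{and}\qquad \frakX_0(0) \neq \varepsilon \Id.
\end{equation}
\emph{In all our theorems the Jacobi parameters are $N$-periodically modulated and satisfy \eqref{eq:J}.} By \cite[Proposition 2.1]{ST2}, the number $\frakc = \varepsilon \tr \frakX_0'(0)$ is then non-zero.

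For $N = 1$ and power-like entries this case was analyzed, among others, by Naboko and Simonov \cite{NS} and by Yafaev \cite{Y1, Y2}. The most general theorem that we know is due to \'Swiderski and Trojan \cite{ST2}. It extends \cite{ST1}, and it has recently been applied to Rabi models in \cite{SZ}. To state it, let $\calD_1^N$ be the class of sequences with $\sum_n |x_{n+N} - x_n| < \infty$, and let $\calD_1 = \calD_1^1$. Take a positive sequence $\gamma_n \to \infty$ with
\begin{equation}
	\label{eq:gamma}
	\bigg( \sqrt{\gamma_n} \Big( \sqrt{\frac{\alpha_{n-1}}{\alpha_n}} - \sqrt{\frac{\gamma_{n-1}}{\gamma_n}} \Big) \bigg),\
	\bigg( \frac{1}{\sqrt{\gamma_n}} \bigg) \in \calD_1^N.
\end{equation}
The parameters are called \emph{$\gamma$-tempered} if $(\sqrt{\gamma_n} \xi_n)$, $(\sqrt{\gamma_n} \zeta_n)$ and $(\gamma_n / a_n)$ belong to $\calD_1^N$. For such parameters assume also the growth condition
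\begin{equation}
	\label{eq:growth}
	\lim_{n \to \infty} \big( \sqrt{\gamma_{n+N}} - \sqrt{\gamma_n} \big) = 0,
\end{equation}
and the compatibility condition
\begin{equation}
	\label{eq:comp}
	\Big( \gamma_n \big(1 - \varepsilon [\frakX_n(0)]_{11}\big) \xi_n - \gamma_n \varepsilon [\frakX_n(0)]_{21} \zeta_n \Big) \in \calD_1^N.
\end{equation}
Put $\discr X = (\tr X)^2 - 4 \det X$. Then \cite[Theorem A]{ST2} says that $\frac{\gamma_{n+N-1}}{4\alpha_{n+N-1}} \discr X_n(x)$ tends to an affine function $\tau^\circ(x)$. If $\tau^\circ \not\equiv 0$ and $A$ is self-adjoint, then $A$ is purely absolutely continuous on $\{\tau^\circ < 0\}$, and the closure of this set equals both $\sigmaAC(A)$ and $\sigmaEss(A)$. The zeros of the orthogonal polynomials, and through them the continuity of $\mu'$, were later studied under these hypotheses in \cite{ST3}.

Because of \eqref{eq:growth}, this theorem produces a half-line only when $a_n = o(n^2)$. Moreover, two questions are left open in \cite{ST2}: when is $A$ semi-bounded, and what happens if $\tau^\circ \equiv 0$. We answer both. We also show that \eqref{eq:gamma}--\eqref{eq:comp} and temperedness can be replaced by mild regularity together with a condition on one scalar sequence, which we now define.

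Fix $i \in \{1, \ldots, N\}$ with $[\frakX_i(0)]_{12} \neq 0$ (see Section~\ref{sec:2.3}), and let $\varsigma$ be the sign of $\varepsilon [\frakX_i(0)]_{12}$. We call the sites $n_j = jN + i - 1$ \emph{nodes}. For large $j$ we set $Y_j = \varepsilon X_{n_j+1}$ and
\begin{equation}
	\label{eq:PD}
	P_j(x) = \frac{\varsigma a_{n_j}}{[Y_j(x)]_{12}} > 0,
	\qquad
	D_j(x) = \varsigma a_{n_j} \bigg( \frac{[Y_j(x)]_{11}}{[Y_j(x)]_{12}} + \frac{[Y_{j-1}(x)]_{22}}{[Y_{j-1}(x)]_{12}} \bigg).
\end{equation}
If $N = 1$, then simply $P_j = a_j$ and $D_j(x) = \varepsilon(x - b_j)$. By a \emph{scale} we mean a positive sequence $(L_j)$ such that
\[
	L_j \to \infty, \qquad \frac{L_{j+1}}{L_j} \to 1, \qquad \sum_j \frac{1}{L_j} = \infty.
\]
Its square takes over the role of $\gamma$. Given a scale, we put $g_j = \sqrt{L_j / P_j(0)}$ and
\begin{equation}
	\label{eq:tauj}
	\tau_j(x) = L_j g_j \big( D_j(x) g_j - P_j(x) g_{j+1} - P_{j-1}(x) g_{j-1} \big),
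	\qquad
	\omega_j = \frac{\alpha_{i-1} L_j^2}{a_{n_j}}.
\end{equation}
A sequence $(x_j)$ \emph{converges in mean} to $c$ if
\[
	\lim_{m \to \infty} \sup \bigg\{ \Big| \sum_{j=m}^{m'} \frac{x_j - c}{L_j} \Big| : m' \geq m,\ \sum_{j=m}^{m'} \frac{1}{L_j} \leq 1 \bigg\} = 0.
\]
The scale is \emph{adapted} if $(\tau_j(0))$ and $(\omega_j)$ converge in mean. Denoting the limits by $\tau(0)$ and $\frakt$, we then define
\[
	\tau(x) = \tau(0) + \frakt \frakc x, \qquad \Lambda_\pm = \{x \in \RR : \pm \tau(x) > 0\}.
\]
Let $\calW$ be the class of sequences $x_j = x_j^\flat + x_j^\sharp$ with $(x_j^\flat) \in \calD_1$ and $\sum_j |x_j^\sharp| / L_j < \infty$. Such a sequence converges in mean to $\lim x_j^\flat$. The scale is \emph{regular} if $(\omega_j)$ converges and, for $k = 0, \ldots, N-1$,
\[
	\bigg( \frac{a_{jN+k-1}}{a_{jN+k}} \bigg),\ \bigg( \frac{b_{jN+k}}{a_{jN+k}} \bigg),\
	\bigg( \frac{L_{j+1}}{L_j} \bigg),\ \bigg( \frac{1}{L_j} \bigg),\ (\omega_j) \in \calW.
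\]
Our main result is the following.

\begin{maintheorem}
	\label{thm:A}
	Let $(L_j)$ be a regular scale such that $(\tau_j(0)) \in \calW$. If $\Lambda_- \neq \emptyset$, then $A$ is self-adjoint if and only if $\sum_j L_j / a_{n_j} = \infty$. If $\tau \not\equiv 0$ and $A$ is self-adjoint, then
	\[
		\sigmaAC(A) = \sigmaEss(A) = \cl(\Lambda_-),
	\]
	and on $\Lambda_-$ the measure $\mu$ is purely absolutely continuous with a continuous positive density.
\end{maintheorem}

By Theorem~\ref{thm:D} below, this contains \cite[Theorem A]{ST2}. It gives a half-line of absolutely continuous spectrum for smooth $(a_n)$ throughout the range $\sum_n a_n^{-1/2} = \infty$, for instance for $a_n \sim n^2 \log^2 n$. For symmetric birth--death processes it allows relative perturbations of the rates that tend to zero and are summable with the weight $a_n^{-1/2}$, whereas \cite[Section 10]{ST2} needs the weight $a_n^{1/2}$. See Section~\ref{sec:9}.

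The next theorem needs no regularity. Its last part answers the question about semi-boundedness.

\begin{maintheorem}
	\label{thm:B}
	Let $(L_j)$ be an adapted scale with $\tau \not\equiv 0$.
	\begin{enumerate}[(i), leftmargin=2em]
		\item If $\frakt > 0$, then $A$ is self-adjoint.
		\item If $A$ is self-adjoint and $\Lambda_+ \neq \emptyset$, then $\sigmaEss(A) = \cl(\Lambda_-)$.
		\item $A$ is bounded below if and only if $\Lambda_+ \neq \emptyset$ and $\frakA \geq 0$. It is bounded above if and only if $\Lambda_+ \neq \emptyset$ and $\frakA \leq 0$.
	\end{enumerate}
\end{maintheorem}

For semi-bounded operators, the spectral picture of Theorem~\ref{thm:A} can occur only if an adapted scale exists.

\begin{maintheorem}
	\label{thm:C}
	Let $A$ be self-adjoint and semi-bounded. Suppose that $\sigmaEss(A)$ is either empty or a half-line on which $\mu' > 0$ almost everywhere. Then there is an adapted scale with $\Lambda_+ \neq \emptyset$.
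\end{maintheorem}

We now return to tempered parameters and drop \eqref{eq:growth} and \eqref{eq:comp}.

\begin{maintheorem}
	\label{thm:D}
	Let $\gamma_n \to \infty$ satisfy \eqref{eq:gamma}, let the parameters be $\gamma$-tempered, and set $L_j = \sqrt{\gamma_{n_j} / \alpha_{i-1}}$. Suppose that the finite limit
	\begin{equation}
		\label{eq:lim}
		\tau^\circ(x) = \frac{1}{4} \lim_{j \to \infty} L_j^2 \discr Y_j(x)
	\end{equation}
	exists for $x = 0$. Then it exists for all $x$, the scale $(L_j)$ is regular and adapted, and
	\begin{equation}
		\label{eq:corr}
		\tau = \tau^\circ + \tfrac{1}{4} \frakg^2 + \frakg \frakm, \qquad\text{where}\quad \frakg = \lim_{j \to \infty} (L_{j+1} - L_j)
	\end{equation}
	and $\frakm$ is the constant defined in \eqref{eq:m}. Moreover:
	\begin{enumerate}[(i), leftmargin=2em]
		\item If $(L_j^2 \discr Y_j(0)) \in \calW$, then Theorem~\ref{thm:A} applies. This condition and the existence of the limit \eqref{eq:lim} both follow from \eqref{eq:comp}.
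		\item If $\tau \not\equiv 0$ and $A$ is self-adjoint, then $\sigmaEss(A) = \cl(\Lambda_-)$ provided that $\Lambda_+ \neq \emptyset$ or $\sum_n 1/a_n = \infty$.
	\end{enumerate}
\end{maintheorem}

Condition \eqref{eq:growth} means that $\frakg = 0$. Without it the discriminant may give a wrong threshold, see Example~\ref{ex:2}. Part (ii) leaves out two cases, and its conclusion can fail in each of them.

\begin{maintheorem}
	\label{thm:E}
	\leavevmode
	\begin{enumerate}[(i), leftmargin=2em]
		\item Take any $\gamma$, $a$, $b$ as in Theorem~\ref{thm:D}(i) such that $\Lambda_- = \RR$, $A$ is self-adjoint and $\sum_n 1/a_n < \infty$. Then there is $\tilde{b}$ with $\gamma_n (\tilde{b}_n - b_n) / a_n \to 0$ such that $a, \tilde{b}$ are $\gamma$-tempered, have the same $\tau^\circ$ and $\tau$, and define a self-adjoint operator with empty essential spectrum.
		\item For every closed set $F \subset \RR$ there are $\gamma$-tempered parameters with $N = 1$ and $a_n = n+1$, satisfying \eqref{eq:gamma}--\eqref{eq:comp}, such that $\tau = \tau^\circ \equiv 0$, $A$ is self-adjoint and $\sigmaEss(A) = F$.
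	\end{enumerate}
\end{maintheorem}

Parameters as in (i) exist, for instance with $a_n \sim n^\kappa$ and $1 < \kappa \leq 3/2$; see the introduction of \cite{ST2}. Thus Carleman's condition decides whether convergence of the discriminant is enough to force $\sigmaEss(A) = \RR$. We do not claim that the summability in Theorem~\ref{thm:A} is necessary for an individual operator, and we have no analogue of Theorem~\ref{thm:C} for operators which are not semi-bounded.

The approach of \cite{ST1, ST2} is to expand conjugated transfer matrices around their limit, which requires a rate of convergence. We use two exact steps instead. We eliminate the sites between the nodes, and then we substitute so as to obtain the equation $v'' = \tau v$ on a mesh of size $1/L_j$. The link between Jacobi matrices and point interactions on a shrinking mesh was developed by Kostenko and Malamud \cite{KM}. In the new variables Theorem~\ref{thm:A} is an analogue of Weidmann's theorem \cite{W}. We prove it with an almost conserved quadratic form, a relative of the Tur\'an determinants of \cite{ST2}, and an approximation of $\mu$ in the manner of Carmona \cite{C}. Theorem~\ref{thm:C} is modeled on the Denisov--Rakhmanov theorem \cite{D}. Its proof combines the value distribution method of Breimesser--Pearson \cite{BP} and Remling \cite{R} with Bohl's use of the diagonal Green function, for which see \cite{HW}. The perturbation in Theorem~\ref{thm:E}(i) is of von Neumann--Wigner type \cite{NW}.

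Section~\ref{sec:2} collects general tools, and Section~\ref{sec:3} introduces the transformation. Theorems \ref{thm:B}, \ref{thm:A} and \ref{thm:C} are proved in Sections \ref{sec:4}, \ref{sec:5} and \ref{sec:6}, respectively. Sections \ref{sec:7} and \ref{sec:8} contain the proofs of Theorems \ref{thm:D} and \ref{thm:E}. Examples are given in Section~\ref{sec:9}.

\subsection*{Notation}
The letters $c, C$ denote positive constants. We write $f \lesssim g$ for $f \leq C g$, and $f \asymp g$ for a two-sided estimate. Sequences indexed by $j$ are considered for large $j$ only, with a starting index that may depend on a compact set containing $x$. A \emph{solution at $x$} is a sequence $u$ with $(\calA u)_n = x u_n$ for $n \geq 1$. The orthonormal polynomials $(p_n(x))$ form one such solution.

\section{Preliminaries}
\label{sec:2}

\subsection{The class $\calW$}
The class $\calW$ is a vector space. It is invariant under shifts and under multiplication by sequences from $\calD_1$.

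\begin{lemma}
	\label{lem:W}
	Let $\theta_j \to \theta$ in $\RR^d$, with all coordinates in $\calW$. Let $K \subset \RR$ be compact and let $F$ be smooth near $\{\theta\} \times K$. Then $F(\theta_j, \cdot) = F_j^\flat + F_j^\sharp$, where the functions $F_j^\flat$ are continuous, tend to $F(\theta, \cdot)$ uniformly on $K$, and
	\[
		\sum_j \sup_K |F_{j+1}^\flat - F_j^\flat| + \sum_j \frac{1}{L_j} \sup_K |F_j^\sharp| < \infty.
	\]
\end{lemma}
\begin{proof}
	The sequence $\theta_j^\sharp = \theta_j - \theta_j^\flat$ converges. Its limit is zero because $\sum 1/L_j = \infty$. Take $F_j^\flat = F(\theta_j^\flat, \cdot)$ and use the Lipschitz continuity of $F$.
\end{proof}

\subsection{Spectral criteria}
We use the classical fact that, for any fixed $x \in \RR$, the operator $A$ fails to be self-adjoint if and only if all solutions at $x$ are square-summable; see \cite[Theorem 6.16]{S}. The next two lemmas are standard in nature and hold for all Jacobi matrices.

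\begin{lemma}
	\label{lem:sections}
	Let $A$ be self-adjoint and let $\Im \varrho_n \leq 0$. Let $A_n$ be the section of $\calA$ on $\{0, \ldots, n\}$ with $b_n$ replaced by $b_n + \varrho_n$.
	\begin{enumerate}[(a), leftmargin=2em]
		\item For $\Im z > 0$, the numbers $m_n(z) = \sprod{(A_n - z)^{-1} \delta_0}{\delta_0}$ tend to $m(z) = \sprod{(A - z)^{-1} \delta_0}{\delta_0}$.
		\item If $\Im \varrho_n < 0$, then $\mu$ is the weak limit of the measures
		\[
			\frac{1}{\pi} \frac{|\Im \varrho_n| \ud x}{|a_n p_{n+1}(x) - \varrho_n p_n(x)|^2}.
		\]
		\item Let $I$ be an open interval. Suppose that there are $n$ and infinitely many $n'$ such that no non-zero solution at any $x \in I$ vanishes at both $n$ and $n'$. Then $I \cap \sigmaEss(A) = \emptyset$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	For finitely supported $f$ and large $n$ we have $(A_n - z)^{-1} (A - z) f = f$. The vectors $(A - z) f$ are dense and $\|(A_n - z)^{-1}\| \leq 1/\Im z$, which gives (a).

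	In (b), for real $x$ we have $(A_n - x) (p_0, \ldots, p_n)^t = (\varrho_n p_n - a_n p_{n+1}) \delta_n \neq 0$, so $A_n - x$ is invertible. Let $f = (A_n - x)^{-1} \delta_0$. Since $A_n^t = A_n$, we get $(\varrho_n p_n - a_n p_{n+1}) f_n = 1$. Also $\Im m_n(x) = \Im \sprod{f}{(A_n - x) f} = |\Im \varrho_n| |f_n|^2$. Now $m_n$ is a rational Herglotz function without real poles and $m_n(z) \sim -1/z$ at infinity. So the displayed measure is a probability measure with Cauchy transform $m_n$, and (b) follows from (a).

	For (c), apply (a) with $\varrho \equiv 0$ to the Jacobi operator on $\{n+1, n+2, \ldots\}$. Infinitely many of its sections have no eigenvalue in $I$, so its spectral measure vanishes on $I$. This operator has the same essential spectrum as $A$.
\end{proof}

\begin{lemma}
	\label{lem:Weyl}
	Let $x \in \RR$. Suppose that for each $M > 0$ there are finite intervals $I_1 < I_2 < I_3$ in $\NN$ and real solutions $u, \tilde{u}$ at $x$ with Wronskian $a_n(u_n \tilde{u}_{n+1} - u_{n+1} \tilde{u}_n) = \pm 1$, such that
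	\[
		\sum_{n \in I_k} (s u_n + \tilde{s} \tilde{u}_n)^2 \geq M (s^2 + \tilde{s}^2), \qquad s, \tilde{s} \in \RR,\ k = 1, 2, 3.
	\]
	Then $A$ is self-adjoint and $x \in \sigma(A)$.
\end{lemma}
\begin{proof}
	The Gram determinant of $u, \tilde{u}$ on $I_1$ is at least $M^2$, and it is the same for all real pairs with Wronskian $\pm 1$. So some solution is not square-summable, and $A$ is self-adjoint. By the hypothesis there is a real $\varphi$ supported in $I_1 \cup I_3$, with $\|\varphi\|^2 \leq 2/M$, such that $\sum \varphi_k (u_k, \tilde{u}_k)$ equals $(0, 1)$ over $I_1$ and $(0, -1)$ over $I_3$. The sequence $f_n = \sum_{k < n} (u_n \tilde{u}_k - \tilde{u}_n u_k) \varphi_k$ has finite support, equals $u$ on $I_2$, and satisfies $(A - x) f = \pm \varphi$. Hence $\|(A - x) f\| \leq \sqrt{2} M^{-1} \|f\|$.
\end{proof}

\subsection{Reduction to the nodes}
\label{sec:2.3}
The index $i$ exists. Indeed, if $[\frakX_0(0)]_{12} = 0$, then $[\frakX_0(0)]_{21} \neq 0$ by \eqref{eq:J}, and the identity $\frakX_1 \frakB_0 = \frakB_0 \frakX_0$ gives $[\frakX_1(0)]_{12} \neq 0$. Since $Y_j(x) \to \varepsilon \frakX_i(0)$, we have, locally uniformly in $x$,
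\begin{equation}
	\label{eq:PDlim}
	\frac{P_j(x)}{a_{n_j}} \to \frac{1}{|[\frakX_i(0)]_{12}|}, \qquad
	\frac{P_{j-1}(x)}{P_j(x)} \to 1, \qquad \frac{D_j(x)}{P_j(x)} \to 2.
\end{equation}
Given $(w_j)$, put $f_{n_j} = \varepsilon^j w_j$. As $[Y_j(x)]_{12} \neq 0$, there is exactly one way to define $f$ between the nodes so that $(\calA - x) f$ vanishes there. We call $f$ the \emph{extension} of $w$. For $0 < k < N$, the value $\varepsilon^j f_{n_j + k}$ is a linear combination of $w_j$ and $w_{j+1}$ whose coefficients converge as $j \to \infty$.

\begin{lemma}
	\label{lem:red}
	The extension $f$ of $w$ satisfies
	\begin{equation}
		\label{eq:red}
		\varsigma \varepsilon^j \big( (x - \calA) f \big)_{n_j} = D_j w_j - P_j w_{j+1} - P_{j-1} w_{j-1}.
	\end{equation}
\end{lemma}
\begin{proof}
	Let $f^*$ be the value at the site $n_j + 1$ for which the equation at $n_j$ would hold. The first row of $Y_j$, and the two rows of $Y_{j-1}$, give
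	\[
		\varepsilon^j f_{n_j+1} = \frac{w_{j+1} - [Y_j]_{11} w_j}{[Y_j]_{12}},
		\qquad
		\varepsilon^j f^* = \frac{[Y_{j-1}]_{22} w_j - (\det Y_{j-1}) w_{j-1}}{[Y_{j-1}]_{12}}.
	\]
	It remains to note that $((x - \calA) f)_{n_j} = a_{n_j} (f^* - f_{n_j+1})$ and $\det Y_{j-1} = a_{n_{j-1}} / a_{n_j}$.
\end{proof}

So the solutions $u$ at $x$ correspond, through $w_j = \varepsilon^j u_{n_j}$, to the solutions of
\begin{equation}
	\label{eq:rec}
	P_j w_{j+1} + P_{j-1} w_{j-1} = D_j w_j.
\end{equation}
Furthermore, if $w$ is real and supported on a finite set of large indices, then
\begin{equation}
	\label{eq:form}
	\varsigma \sprod{(x - A) f}{f} = q_x(w) := \sum_j \big( D_j w_j^2 - 2 P_j w_j w_{j+1} \big).
\end{equation}
Changing the signs of $b$ and $\beta$ replaces $A$ and $\frakA$ by operators unitarily equivalent to $-A$ and $-\frakA$. It replaces $P_j(x)$, $D_j(x)$, $\tau(x)$ by $P_j(-x)$, $D_j(-x)$, $\tau(-x)$. It is therefore enough to discuss boundedness from below.

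\begin{lemma}
	\label{lem:semi}
	\leavevmode
	\begin{enumerate}[(a), leftmargin=2em]
		\item If $\frakA \geq 0$, then $\varsigma = -1$. Moreover, for each $x \in \RR$ and all large $j$, the section of $\calA - x$ on $\{n : n_j < n < n_{j+1}\}$ is positive definite.
		\item If $A \geq x_1$, then $\frakA \geq 0$. Moreover, for $x < x_1$ every non-zero real solution of \eqref{eq:rec} is eventually positive or eventually negative.
	\end{enumerate}
\end{lemma}
\begin{proof}
	The matrices $\alpha_{i-1} a_{n_j}^{-1} (\calA - x)$, shifted by $jN$, converge entrywise to $\frakA$. This gives the first claim in (b). The section of $\frakA$ between two nodes is invertible since $[\frakX_i(0)]_{12} \neq 0$. If $\frakA \geq 0$ it is thus positive definite, which gives the second claim in (a). The extensions $f$ of $w = \varepsilon^j \delta_j$ converge after the same shifts, and $\sprod{(A - x) f}{f} = -\varsigma D_j$. In view of \eqref{eq:PDlim}, $\frakA \geq 0$ forces $\varsigma = -1$.

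	Finally, a non-zero solution of \eqref{eq:rec} has opposite signs on the two sides of each zero. So if the last claim failed, there would be arbitrarily large $m \leq m'$ with $w > 0$ on $[m, m']$ and $w_{m-1}, w_{m'+1} \leq 0$. Then
	\[
		q_x(w \mathbf{1}_{[m, m']}) = P_{m-1} w_{m-1} w_m + P_{m'} w_{m'} w_{m'+1} \leq 0,
	\]
	which contradicts \eqref{eq:form}, because $\varsigma = -1$ and $x < x_1$.
\end{proof}

\section{The Liouville transformation}
\label{sec:3}
Let $(L_j)$ be a scale. We put
\[
	t_j = \sum_{k < j} \frac{1}{L_k}, \qquad
	h_j(x) = \frac{1}{P_j(x) g_j g_{j+1}}, \qquad
	V_j(x) = \frac{\tau_j(x)}{L_j}.
\]
To a solution $u$ at $x$ we attach the vector $\vec{v}_j = (v_j, y_j)^t$, where
\[
	v_j = \frac{\varepsilon^j u_{n_j}}{g_j}, \qquad y_j = \frac{v_{j+1} - v_j}{h_j}.
\]
Since $V_j = g_j^2 D_j - h_j^{-1} - h_{j-1}^{-1}$, the recurrence \eqref{eq:rec} is equivalent to
\begin{equation}
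	\label{eq:sys}
	v_{j+1} = v_j + h_j y_j, \qquad y_{j+1} = y_j + V_{j+1} v_{j+1}.
\end{equation}
This equivalence is algebraic, so it holds for any positive sequence $(L_j)$. From the first row of $Y_j$ we get
\begin{equation}
	\label{eq:y}
	y_j = \varsigma \varepsilon^j g_j a_{n_j} u_{n_j+1} + k_j(x) v_j,
	\qquad
	k_j(x) = g_j^2 P_j(x) \Big( [Y_j(x)]_{11} - \frac{g_{j+1}}{g_j} \Big).
\end{equation}
In particular, the Wronskian of two solutions equals $\varsigma (v_j \tilde{y}_j - y_j \tilde{v}_j)$. By \eqref{eq:PDlim},
\begin{equation}
	\label{eq:g}
	g_j^2 = (c + o(1)) \frac{\omega_j}{L_j} \qquad\text{for some } c > 0.
\end{equation}

\begin{lemma}
	\label{lem:x}
	We have $h_j(x) = r_j(x) / L_j$ and $\tau_j(x) = \tau_j(0) + x \omega_j c_j(x)$, where, locally uniformly in $x$,
	\[
		r_j(x) \to 1, \qquad c_j(x) \to \frakc, \qquad r_j(x) - r_j(0) = O(1/a_{n_j}), \qquad k_j(x) - k_j(0) = O(g_j^2).
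	\]
	If the scale is regular, then $r_j(x)$ and $x \omega_j c_j(x)$ have the form considered in Lemma~\ref{lem:W}.
\end{lemma}
\begin{proof}
	Let $\theta_j$ be the vector consisting of $L_{j+1}/L_j$, $L_j/L_{j-1}$, and of the ratios $a_{n-1}/a_n$, $b_n/a_n$ for $n_{j-1} < n \leq n_{j+2}$. It has a limit $\theta$. The entries of $Y_j(x)$ and $Y_{j-1}(x)$, the quotients of $P_j(x)$, $P_{j-1}(x)$, $D_j(x)$ by $a_{n_j}$, and the ratios $g_{j \pm 1} / g_j$ are fixed smooth functions of $(\theta_j, x / a_{n_j})$ near $(\theta, 0)$. This gives the claims on $k_j$ and on $r_j(x) = P_j(0) g_j / (P_j(x) g_{j+1})$. It also shows that
	\begin{equation}
		\label{eq:F}
		\tau_j(x) = L_j^2 F(\theta_j, x / a_{n_j})
	\end{equation}
	with $F$ smooth. At the point $(\theta, s)$ both $Y_j$ and $Y_{j-1}$ become $\varepsilon \frakX_i(\alpha_{i-1} s)$. Hence
	\[
		F(\theta, s) = \big( \varepsilon \tr \frakX_i(\alpha_{i-1} s) - 2 \big) \frac{[\frakX_i(0)]_{12}}{[\frakX_i(\alpha_{i-1} s)]_{12}},
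		\qquad \partial_s F(\theta, 0) = \alpha_{i-1} \frakc.
	\]
	We can thus take $c_j(x) = \alpha_{i-1}^{-1} \int_0^1 \partial_s F(\theta_j, t x / a_{n_j}) \ud t$. For the last claim, append $\omega_j$ and $1/L_j$ to $\theta_j$, and use $1/a_{n_j} = \omega_j / (\alpha_{i-1} L_j^2)$.
\end{proof}

Let $\Phi(j, m; x)$ be the matrix taking $\vec{v}_m$ to $\vec{v}_j$.

\begin{lemma}
	\label{lem:local}
	Let the scale be adapted, let $K \subset \RR$ be compact and let $T > 0$. Then, as $m \to \infty$,
	\[
		\Phi(j, m; x) = \exp\big( (t_j - t_m) \Omega(x) \big) + o(1),
		\qquad
		\Omega(x) = \begin{pmatrix} 0 & 1 \\ \tau(x) & 0 \end{pmatrix},
	\]
	uniformly for $x \in K$ and $0 \leq t_j - t_m \leq T$.
\end{lemma}
\begin{proof}
	Put $R_j = \sum_{k=m+1}^j (\tau_k(x) - \tau(x)) / L_k$. We have
	\[
		\tau_k(x) - \tau(x) = \big(\tau_k(0) - \tau(0)\big) + x \frakc (\omega_k - \frakt) + x \omega_k (c_k(x) - \frakc)
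	\]
	and $\omega_k > 0$, so $R_j = o(1)$ uniformly in the given range. In terms of $z_j = y_j - R_j v_j$, the system \eqref{eq:sys} reads
	\[
		v_{j+1} = v_j + h_j (z_j + R_j v_j), \qquad
		z_{j+1} = z_j + \frac{\tau(x)}{L_{j+1}} v_{j+1} - R_j (v_{j+1} - v_j).
	\]
	Its one-step matrix is $\exp(\Omega / L_j) + o(1/L_j)$. The errors sum to $o(1)$, and the products of these matrices are bounded over the range. The lemma follows by telescoping.
\end{proof}

For $x \in \Lambda_-$ and $\kappa = \sqrt{|\tau(x)|}$, the lemma gives
\begin{equation}
	\label{eq:trig}
	v_j = v_m \cos \kappa (t_j - t_m) + \kappa^{-1} y_m \sin \kappa (t_j - t_m) + o(\|\vec{v}_m\|), \qquad 0 \leq t_j - t_m \leq T.
\end{equation}

\section{Essential spectrum and semi-boundedness}
\label{sec:4}

\begin{lemma}
	\label{lem:plus}
	Let the scale be adapted and let $K \subset \Lambda_+$ be compact. There is $m_0$ such that $q_x(w) > 0$ for all $x \in K$ and all non-zero real $w$ with finite support in $\{j > m_0\}$. If $A$ is self-adjoint, then $\sigmaEss(A) \cap \Lambda_+ = \emptyset$.
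\end{lemma}
\begin{proof}
	Choose $m_0 < m_1 < \cdots$ with $1 \leq t_{m_{k+1}} - t_{m_k} \leq 2$. If $m_0$ is large, then by Lemma~\ref{lem:local} all entries of $\Phi(m_{k+1}, m_k; x)$ lie in $[C^{-1}, C]$, where $C$ depends only on $K$. So the solution with $\vec{v}_{m_0} = (1, 1)^t$ satisfies $0 < y_{m_k} \leq C^2 v_{m_k}$ for all $k$. The same lemma gives $v_j \geq (1 - o(1)) v_{m_k} > 0$ for $m_k \leq j \leq m_{k+1}$. Thus $\phi_j = g_j v_j$ is a positive solution of \eqref{eq:rec} on $\{j \geq m_0\}$. Expanding the squares, we find
	\[
		q_x(w) = \sum_{j \geq m_0} P_j \phi_j \phi_{j+1} \Big( \frac{w_{j+1}}{\phi_{j+1}} - \frac{w_j}{\phi_j} \Big)^2 > 0.
	\]
	If a real solution of \eqref{eq:rec} vanishes at $m_0$ and at some $j > m_0$, then $q_x$ vanishes on its restriction to $[m_0, j]$. So the solution is zero, and Lemma~\ref{lem:sections}(c) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
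	Let $\frakt > 0$. Then $\Lambda_-$ is an open half-line. Fix $x \in \Lambda_-$ and a large multiple $T$ of $\pi/\kappa$. Take the solutions $u, \tilde{u}$ for which $\vec{v}_m$ equals $(1, 0)^t$ and $(0, 1)^t$, respectively. The positive measures $\sum_{j \geq m} \omega_j L_j^{-1} \delta_{t_j - t_m}$ converge vaguely to $\frakt \ud t$ on $[0, \infty)$. Hence, by \eqref{eq:g} and \eqref{eq:trig}, for $k = 1, 2, 3$,
	\[
		\lim_{m \to \infty} \sum_{(k-1) T \leq t_j - t_m < kT} (s u_{n_j} + \tilde{s} \tilde{u}_{n_j})^2
		= \frac{c \frakt T}{2} \big( s^2 + \kappa^{-2} \tilde{s}^2 \big).
	\]
	By Lemma~\ref{lem:Weyl}, $A$ is self-adjoint and $\Lambda_- \subset \sigma(A)$. Therefore $\cl(\Lambda_-) \subset \sigmaEss(A)$. Together with Lemma~\ref{lem:plus} this proves (i), and (ii) for $\frakt > 0$. If $\frakt = 0$ and $\Lambda_+ \neq \emptyset$, then $\Lambda_+ = \RR$, and (ii) follows from Lemma~\ref{lem:plus} alone.

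	We turn to (iii). If $A \geq x_1$, then $\frakA \geq 0$ by Lemma~\ref{lem:semi}(b). By \eqref{eq:trig}, at points of $\Lambda_-$ the non-zero real solutions of \eqref{eq:rec} change sign infinitely often. So $\Lambda_- \subset [x_1, \infty)$ by the same lemma. As $\tau \not\equiv 0$, we get $\Lambda_+ \neq \emptyset$.

	Conversely, let $\frakA \geq 0$ and $x \in \Lambda_+$. Let $f$ be real and finitely supported, and let it vanish up to a sufficiently distant node. Write $f = f^1 + f^2$, where $f^1$ is the extension of $w_j = \varepsilon^j f_{n_j}$. Then $f^2$ vanishes at the nodes, while $(A - x) f^1$ vanishes elsewhere. By \eqref{eq:form} and Lemmas \ref{lem:semi}(a) and \ref{lem:plus},
	\[
		\sprod{(A - x) f}{f} = q_x(w) + \sprod{(A - x) f^2}{f^2} \geq 0.
	\]
	The finitely many remaining rows and columns form a bounded perturbation, so $A$ is bounded below.
\end{proof}

\section{Absolutely continuous spectrum}
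\label{sec:5}
The next lemma is stated in a form that also serves in Section~\ref{sec:7}.

\begin{lemma}
	\label{lem:energy}
	Let the scale be regular. Suppose that $\tau_j(0) = \tau_j^\flat + \tau_j^\sharp$, where $(\tau_j^\flat)$ converges and $\sum |\tau_j^\sharp| / L_j < \infty$. Let $K \subset \Lambda_-$ be compact. Then there are a summable sequence $(e_j)$ and quadratic forms $E_j$ on $\RR^2$, continuous in $x \in K$ and tending uniformly to $y^2 + |\tau(x)| v^2$, such that every real solution at $x \in K$ satisfies
	\[
		\big| E_{j+1}(\vec{v}_{j+1}) - E_j(\vec{v}_j) \big| \leq C \big( |\tau_{j+2}^\flat - \tau_{j+1}^\flat| + e_j \big) E_j(\vec{v}_j).
	\]
\end{lemma}
\begin{proof}
	Write $V_{j+1} = s_j / L_j$, so that $s_j = \tau_{j+1}(x) L_j / L_{j+1}$. By Lemmas \ref{lem:W} and \ref{lem:x} we can split
	\[
		r_j = r_j^\flat + r_j^\sharp, \qquad s_j = s_j^\flat + s_j^\sharp, \qquad 1/L_j = l_j^\flat + l_j^\sharp
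	\]
	so that, uniformly on $K$, we have $(r_j^\flat, s_j^\flat, l_j^\flat) \to (1, \tau(x), 0)$ and, for a summable $(e_j)$,
	\begin{gather*}
		|r_j^\sharp| + |s_j^\sharp| + |l_j^\sharp| \leq L_j e_j, \\
		|r_{j+1}^\flat - r_j^\flat| + |s_{j+1}^\flat - s_j^\flat| + |l_{j+1}^\flat - l_j^\flat| \lesssim |\tau_{j+2}^\flat - \tau_{j+1}^\flat| + e_j.
	\end{gather*}
	We define
	\[
		E_j(v, y) = r_j^\flat y^2 - s_j^\flat v^2 - r_j^\flat s_j^\flat l_j^\flat v y.
	\]
	Let $M_j$ be the one-step matrix of \eqref{eq:sys} with $h_j$ and $V_{j+1}$ replaced by $r_j^\flat / L_j$ and $s_j^\flat / L_j$. Then $\Phi(j+1, j; x) = M_j + O(e_j)$ and $M_j = \Id + O(1/L_j)$. Since $\det M_j = 1$, the matrix $M_j$ preserves the form
	\[
		L_j \det (M_j \vec{v}, \vec{v}) = r_j^\flat y^2 - s_j^\flat v^2 - r_j^\flat s_j^\flat L_j^{-1} v y = E_j(\vec{v}) - r_j^\flat s_j^\flat l_j^\sharp v y.
	\]
	Hence $E_j(M_j \vec{v}) - E_j(\vec{v}) = O(|l_j^\sharp| / L_j) \|\vec{v}\|^2$, and so $E_j(\vec{v}_{j+1}) - E_j(\vec{v}_j) = O(e_j) \|\vec{v}_j\|^2$. We conclude by adding the bound for the coefficients of $E_{j+1} - E_j$ and using $E_j(\vec{v}) \asymp \|\vec{v}\|^2$.
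\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
	Here $(\tau_j^\flat) \in \calD_1$. By Lemma~\ref{lem:energy}, for every non-zero real solution at $x \in \Lambda_-$ the increments of $\log E_j(\vec{v}_j)$ are summable, locally uniformly in $x$. Thus
	\begin{equation}
		\label{eq:energy}
		\lim_{j \to \infty} \big( y_j^2 + |\tau(x)| v_j^2 \big) \in (0, \infty).
	\end{equation}
	For the solution $(p_n(x))$ the convergence is locally uniform, and the limit $S(x)$ is continuous on $\Lambda_-$.

	Fix $x \in \Lambda_-$. By \eqref{eq:energy}, each solution satisfies $|u_n| \lesssim g_j$ for $n_j \leq n < n_{j+1}$. For a pair with $|v_j \tilde{y}_j - y_j \tilde{v}_j| = 1$, the boundedness of $y_j$ and $\tilde{y}_j$ gives $u_{n_j}^2 + \tilde{u}_{n_j}^2 \gtrsim g_j^2$. So all solutions are square-summable if and only if $\sum g_j^2 < \infty$. Since $g_j^2 \asymp L_j / a_{n_j}$, this is the criterion for self-adjointness.

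	Let $A$ be self-adjoint. We claim that on $\Lambda_-$
	\begin{equation}
		\label{eq:density}
		\mathrm{d} \mu(x) = \frac{\sqrt{|\tau(x)|}}{\pi S(x)} \ud x.
	\end{equation}
	Fix $x_* \in \Lambda_-$ and put $\kappa = \sqrt{|\tau(x_*)|}$. We apply Lemma~\ref{lem:sections}(b) along the nodes, with $\varrho_{n_j} = -(\varsigma k_j(0) + \ui \kappa) / g_j^2$. By \eqref{eq:y}, the approximating densities are
	\[
		\frac{1}{\pi} \cdot \frac{\kappa}{\big( y_j - (k_j(x) - k_j(0)) v_j \big)^2 + \kappa^2 v_j^2}.
	\]
	Here $k_j(x) - k_j(0) = O(g_j^2)$, which tends to zero by \eqref{eq:g}. So for each $\delta > 0$ there is a neighborhood of $x_*$ on which, for all large $j$, these densities lie between $1 - \delta$ and $1 + \delta$ times the density in \eqref{eq:density}. The weak limit $\mu$ obeys the same bounds there. Since $x_*$ and $\delta$ are arbitrary, \eqref{eq:density} follows.

	By \eqref{eq:density} and Lemma~\ref{lem:plus} we have $\cl(\Lambda_-) \subset \sigmaAC(A) \subset \sigmaEss(A) \subset \RR \setminus \Lambda_+$. The outer sets coincide when $\tau \not\equiv 0$.
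\end{proof}

\section{The converse theorem}
\label{sec:6}
In this section $A$ satisfies the hypotheses of Theorem~\ref{thm:C}. We may assume that it is bounded below, so $\varsigma = -1$ by Lemma~\ref{lem:semi}. Fix $x_* < \min \sigma(A)$. Let $\psi(z) = (A - z)^{-1} \delta_0$. For $n \leq n'$ the resolvent has the matrix elements $p_n(z) \psi_{n'}(z)$. We write $G_n = p_n \psi_n$ for the diagonal ones.

\begin{lemma}
	\label{lem:Green}
	The sequence $G_n'(x_*) / G_n(x_*)$ has a finite limit.
\end{lemma}
\begin{proof}
	The exponential representation of the Herglotz function $G_n$ (see \cite[Appendix B]{T}) gives
	\[
		\frac{G_n'(x_*)}{G_n(x_*)} = \frac{1}{\pi} \int_{\min \sigma(A)}^\infty \frac{\arg G_n(s + \ui 0)}{(s - x_*)^2} \ud s,
	\]
	with the argument in $[0, \pi]$. Let $x_0 = \inf \sigmaEss(A) \leq \infty$. It suffices to show that $\arg G_n$ tends weak-$*$ in $L^\infty$ to $0$ on $(-\infty, x_0)$ and to $\pi/2$ on $(x_0, \infty)$.

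	Let $s < x_0$ lie outside $\sigma(A)$, and let $M$ be the number of eigenvalues below $s$. Finitely supported sequences form a core, so $A - s$ is negative definite on an $M$-dimensional space of such sequences. For large $n$ the vector $f = (A - s)^{-1} \delta_n$ is orthogonal to this space with respect to the form of $A - s$, and $\sprod{(A - s) f}{f} = G_n(s)$. There is no negative subspace of dimension $M + 1$, so $G_n(s) \geq 0$. The zeros of the functions $G_n$ below $x_0$ form a countable set. Hence $\arg G_n \to 0$ almost everywhere on $(-\infty, x_0)$.

	Next, take $A_n$ and $m_n$ from Lemma~\ref{lem:sections} with $\varrho \equiv 0$. On $\{0, \ldots, n+1\}$ the sequence $\psi(z) - (A_n - z)^{-1} \delta_0$ is a multiple of $(p_k(z))$. Evaluating it at $0$ and at $n+1$, we get
	\[
		G_{n+1} = p_{n+1}^2 (m - m_n).
	\]
	For fixed $\varrho$ with $\Im \varrho > 0$, the bounded harmonic functions $\arg(m_n(z) - \overline{\varrho})$ converge pointwise on the upper half-plane to $\arg(m(z) - \overline{\varrho})$. Poisson kernels span a dense subspace of $L^1(\RR)$, so the boundary values converge weak-$*$.

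	Let $0 < \delta < 1/2$. As $\mu' > 0$ almost everywhere on $(x_0, \infty)$, this half-line is, up to a null set, a countable union of sets $\{s > x_0 : |m(s + \ui 0) - \varrho| < \delta \Im \varrho\}$. Since $m_n(s)$ is real, almost everywhere on such a set we have
	\[
		\arg G_{n+1}(s + \ui 0) = \arg(\varrho - m_n(s)) + O(\delta) = \pi - \arg(m_n(s) - \overline{\varrho}) + O(\delta),
	\]
	while $\arg(m(s + \ui 0) - \overline{\varrho}) = \pi/2 + O(\delta)$. The constants are absolute. So every weak-$*$ limit point of $\arg G_n$ equals $\pi/2$ on $(x_0, \infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
	The sequences $w_j^+ = \varepsilon^j p_{n_j}(x_*)$ and $w_j^- = \varepsilon^j \psi_{n_j}(x_*)$ solve \eqref{eq:rec} at $x_*$, and their product $G_{n_j}(x_*)$ is positive. By Lemma~\ref{lem:semi}(b), after a common change of sign both are eventually positive. Applying \eqref{eq:red} to $f = (A - x_*)^{-1} \delta_{n_j}$, we obtain
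	\begin{equation}
		\label{eq:Wr}
		P_j(x_*) \big( w_{j+1}^+ w_j^- - w_j^+ w_{j+1}^- \big) = 1.
	\end{equation}
	Every eventually positive solution of \eqref{eq:rec} satisfies $w_{j+1} / w_j \to 1$. Indeed, by \eqref{eq:PDlim} these ratios are bounded above and away from zero. Each pointwise limit point of $(w_{j+k} / w_j : k \in \ZZ)$ is then a positive affine function on $\ZZ$, hence a constant.

	We define
	\[
		L_j = 2 P_j(0) w_j^+ w_j^-, \qquad s_j = \tfrac{1}{2} \log (w_j^+ / w_j^-).
	\]
	Then $g_j^2 = 2 w_j^+ w_j^-$ and $w_j^\pm / g_j = e^{\pm s_j} / \sqrt{2}$. Both $L_{j+1} / L_j$ and $g_{j+1} / g_j$ tend to $1$, and $s_{j+1} - s_j \to 0$. From \eqref{eq:Wr} and \eqref{eq:sys} we find
	\[
		h_j(x_*) = \sinh(s_{j+1} - s_j), \qquad
		V_j(x_*) = \tanh \frac{s_{j+1} - s_j}{2} + \tanh \frac{s_j - s_{j-1}}{2}.
	\]
	Since $L_j h_j(x_*) \to 1$ by \eqref{eq:PDlim}, it follows that
	\begin{equation}
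		\label{eq:s}
		L_j \to \infty, \qquad L_j (s_{j+1} - s_j) \to 1, \qquad \tau_j(x_*) \to 1.
	\end{equation}
	If the increasing sequence $(s_j)$ were bounded, we would have $w_j^+ \lesssim w_j^-$. Then $(p_n(x_*))$ would be an eigenvector of $A$, which is impossible. So $s_j \to \infty$, and $(L_j)$ is a scale.

	By Section~\ref{sec:2.3}, there is $C_0 \geq 1$ such that the sums of $p_n(x_*)^2$ and of $\psi_n(x_*)^2$ over $n_k \leq n < n_{k+1}$ equal $(C_0 + o(1)) (w_k^+)^2$ and $(C_0 + o(1)) (w_k^-)^2$, respectively, as $k \to \infty$. Since $G_n'(x_*) = \|(A - x_*)^{-1} \delta_n\|^2$, we get
	\[
		\frac{G_{n_j}'(x_*)}{G_{n_j}(x_*)} = \frac{1}{2} \sum_{k \geq k_0} (C_0 + o(1)) g_k^2 e^{-2 |s_j - s_k|} + O(e^{-2 s_j}),
	\]
	where $o(1)$ refers to $k \to \infty$ and is uniform in $j$. Put $\nu = \sum_{k \geq k_0} g_k^2 \delta_{s_k}$ and $U = \nu * e^{-2 |\cdot|}$. By Lemma~\ref{lem:Green}, $U(s_j)$ has a finite limit $U_\infty$. As $\log U$ is Lipschitz, $U(s) \to U_\infty$ as $s \to \infty$.

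	In the sense of distributions, $\nu = U - U''/4$. So the translates $\nu(\cdot + s)$ converge to $U_\infty$ times the Lebesgue measure. They are positive measures, so their masses converge uniformly over the subintervals of any bounded interval. In view of \eqref{eq:g} and \eqref{eq:s}, $(\omega_j)$ converges in mean. By Lemma~\ref{lem:x}, so does $\tau_j(0) = \tau_j(x_*) - x_* \omega_j c_j(x_*)$, and $\tau(x_*) = 1$.
\end{proof}

\section{Tempered modulations}
\label{sec:7}
Let $\gamma$, the parameters and $(L_j)$ be as in the first sentence of Theorem~\ref{thm:D}. Multiplying the first sequence in \eqref{eq:gamma} by $\alpha_{n-1}^{-1/2}$ and summing over a period, we see that $\frakg_j = L_{j+1} - L_j$ belongs to $\calD_1$. In particular $L_j = O(j)$, and $(L_j)$ is a scale. Condition \eqref{eq:gamma} also shows that $(1/L_j)$ and $(L_j / \sqrt{\gamma_{n_j + k}})$ belong to $\calD_1$ for each fixed $k$.

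Let $\calT \subset \calD_1$ be the class of convergent sequences $x_j \to x$ such that $\hat{x}_j = L_j (x_j - x)$ belongs to $\calD_1$. We write $\hat{x} = \lim \hat{x}_j$. By Taylor's formula, a smooth function of sequences from $\calT$ is again in $\calT$. By temperedness, $\calT$ contains $a_{n-1}/a_n$ and $b_n/a_n$ along each residue class, and $\omega_j = \gamma_{n_j} / a_{n_j}$ belongs to $\calD_1$. So the scale is regular. Moreover, $\calT$ contains the sequences
\[
	\chi_j = [Y_j(0)]_{12}, \qquad \phi_j = \frac{[Y_j(0)]_{22}}{[Y_j(0)]_{12}}, \qquad d_j = \sqrt{\det Y_j(0)}.
\]
With $\chi = \lim \chi_j$, the constant in \eqref{eq:corr} is
\begin{equation}
	\label{eq:m}
	\frakm = \chi \hat{\phi} + \hat{\chi} / \chi - \hat{d}.
\end{equation}

\begin{lemma}
	\label{lem:corr}
	The sequence $\tau_j(0) - L_j^2 (\tr Y_j(0) - 2 d_j)$ belongs to $\calW$ and converges in mean to $\frac{1}{4} \frakg^2 + \frakg \frakm$.
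\end{lemma}
\begin{proof}
	Write $x_j \simeq c$ if $(L_j^2 x_j)$ belongs to $\calW$ and converges in mean to the real number $c$. This relation is additive and unaffected by shifts. It implies $z_j x_j \simeq c \lim z_j$ for $(z_j) \in \calD_1$. For $(x_j) \in \calT$ we have
	\[
		L_j^2 (x_{j+1} - x_j) = \frac{L_j^2}{L_{j+1}} (\hat{x}_{j+1} - \hat{x}_j) - \frac{L_j}{L_{j+1}} \frakg_j \hat{x}_j,
	\]
	so $x_{j+1} - x_j \simeq -\frakg \hat{x}$. It follows that
	\[
		-\chi_j (\phi_j - \phi_{j-1}) \simeq \frakg \chi \hat{\phi}, \qquad
		\sqrt{\frac{\chi_{j+1}}{\chi_j}} - 1 \simeq -\frac{\frakg \hat{\chi}}{2 \chi}, \qquad
		d_{j-1} - d_j \simeq \frakg \hat{d}.
	\]
	By Taylor's formula, whose linear term here is $(\frakg_j - \frakg_{j-1}) / (2 L_j) \simeq 0$, we also have
	\[
		\sqrt{\frac{L_{j+1}}{L_j}} + \sqrt{\frac{L_{j-1}}{L_j}} - 2 \simeq -\frac{\frakg^2}{4}.
	\]
	Since $P_j(0) / P_{j+1}(0) = d_j^2 \chi_{j+1} / \chi_j$, the definitions \eqref{eq:PD} and \eqref{eq:tauj} give
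	\[
		\frac{\tau_j(0)}{L_j^2} = \tr Y_j(0) - \chi_j (\phi_j - \phi_{j-1})
		- d_j \sqrt{\frac{\chi_{j+1}}{\chi_j}} \sqrt{\frac{L_{j+1}}{L_j}}
		- d_{j-1} \sqrt{\frac{\chi_j}{\chi_{j-1}}} \sqrt{\frac{L_{j-1}}{L_j}}.
	\]
	All factors in the last two terms belong to $\calD_1$ and tend to $1$. Inserting the four relations above completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
	We have
	\[
		\discr Y_j(x) = (\tr Y_j(x) - 2 d_j)(\tr Y_j(x) + 2 d_j).
	\]
	The second factor tends to $4$, and at $x = 0$ it belongs to $\calD_1$. As in Lemma~\ref{lem:x}, $L_j^2 (\tr Y_j(x) - \tr Y_j(0)) \to \frakt \frakc x$. So the limit \eqref{eq:lim} exists for all $x$. By Lemma~\ref{lem:corr}, the scale is adapted and \eqref{eq:corr} holds. The same lemma gives the first claim of (i).

	For the second claim, regard $\discr Y_j(0)$ as a polynomial in the variables $\xi_n, \zeta_n$ with $n_j < n \leq n_{j+1}$. It has no constant term. The matrix $\Delta_n = B_n(0) - \frakB_n(0)$ has rows $(0, 0)$ and $(\xi_n, \zeta_n)$. By cyclicity of the trace, the linear part of the polynomial is
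	\[
		4 \sum_n \tr \big( (\varepsilon \frakX_n(0) - \Id) \frakB_n(0)^{-1} \Delta_n \big)
		= 4 \sum_n \frac{\alpha_n}{\alpha_{n-1}} \Big( \big(1 - \varepsilon [\frakX_n(0)]_{11}\big) \xi_n - \varepsilon [\frakX_n(0)]_{21} \zeta_n \Big).
	\]
	Multiplied by $L_j^2$, it belongs to $\calD_1$ if \eqref{eq:comp} holds. The same is true of the terms of higher degree, by temperedness. This proves (i).

	In (ii), the case $\Lambda_+ \neq \emptyset$ is covered by Theorem~\ref{thm:B}. So let $\Lambda_- = \RR$ and $\sum 1/a_n = \infty$. The latter means that $\sum g_j^2 / L_j = \infty$. By Lemma~\ref{lem:corr}, Lemma~\ref{lem:energy} applies with $\tau_j^\flat$ equal to $L_j^2 (\tr Y_j(0) - 2 d_j)$ plus a sequence from $\calD_1$. Now $\tr Y_j(0) - 2 d_j$ belongs to $\calT$ and tends to zero, so $(\tau_j^\flat / L_j) \in \calD_1$. As $(\tau_j^\flat)$ is bounded and $(1/L_j) \in \calD_1$, we get
	\begin{equation}
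		\label{eq:var}
		\sum_j \frac{|\tau_{j+2}^\flat - \tau_{j+1}^\flat|}{L_j} < \infty.
	\end{equation}

	Fix $x \in \RR$ and a large $M$. Since $g_j \to 0$ and $\sum g_j^2 = \infty$, we can divide the large indices into consecutive intervals $J_k$ with $M \leq \sum_{J_k} g_j^2 \leq M + 1$. We claim that $\sum_{J_k} |\tau_{j+2}^\flat - \tau_{j+1}^\flat| \leq 1$ for infinitely many $k$. Otherwise \eqref{eq:var} gives $\sum_k \min_{J_k} L_j^{-1} < \infty$. Since $(1/L_j) \in \calD_1$, the same holds with the maximum. Then $\sum g_j^2 / L_j < \infty$, a contradiction.

	Take such an interval $J_k$ with $k$ large, and let $m = \min J_k$. By Lemma~\ref{lem:energy}, every real solution satisfies $\|\vec{v}_j\| \asymp \|\vec{v}_m\|$ on $J_k$, with constants independent of $M$ and $k$. Split $J_k$ into three intervals, each with $\sum g_j^2 \geq M/4$. Cut each of them into pieces $J$ with $\pi/\kappa \leq \sum_J 1/L_j \leq 2\pi/\kappa$, and one shorter remainder. By \eqref{eq:g} and \eqref{eq:trig},
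	\[
		\sum_{j \in J} g_j^2 v_j^2 \gtrsim \|\vec{v}_m\|^2 \min_J \omega_j
		\geq \|\vec{v}_m\|^2 \Big( c \sum_{j \in J} g_j^2 - \sum_{j \in J} |\omega_{j+1} - \omega_j| \Big).
	\]
	So on each of the three intervals $\sum u_{n_j}^2 \geq (c M - C) \|\vec{v}_m\|^2$, with $c$ and $C$ independent of $M$. By Lemma~\ref{lem:Weyl}, $x \in \sigma(A)$. Hence $\sigmaEss(A) = \RR$.
\end{proof}

\begin{remark}
	In the setting of Theorem~\ref{thm:D}(i), Theorem~\ref{thm:A} also covers the perturbations of \cite[Section 10]{ST2}, whose relative size is summable with the weight $\sqrt{\gamma_n}$. Indeed, the scale stays regular, and by \eqref{eq:F} the change of $\tau_j(0) / L_j$ is summable.
\end{remark}

\section{Counterexamples}
\label{sec:8}

\begin{proof}[Proof of Theorem~\ref{thm:E}(i)]
	Here $\frakt = 0$. Multiplying $\gamma$ by a constant, we may assume that $\tau \equiv -1$. At $x = 0$, the limit \eqref{eq:energy} is a positive definite quadratic form on the space of real solutions. An orthonormal basis for it gives a fundamental matrix $\Psi_j$ of \eqref{eq:sys} with $\Psi_j^t \Psi_j \to \Id$. Its determinant is constant, so we may assume that it equals $1$. Let $(c_j, s_j)$ be the first row of $\Psi_j$.

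	Choose blocks $J_k = (m_k, m_{k+1}]$ with $t_{m_{k+1}} - t_{m_k} \to \pi$. By Lemma~\ref{lem:local} there are numbers $\vartheta_j$, with $\vartheta_j - t_j$ constant on each block, such that
	\[
		(c_j, s_j) = (\cos \vartheta_j, \sin \vartheta_j) + o(1).
	\]
	Put $W_k = \sum_{J_k} g_j^2$ and $H_k = \max_{J_k} 1/L_j$. By \eqref{eq:g}, $W_k \to 0$. Since $L_{j+1} / L_j = 1 + O(1/L_j)$, the numbers $L_j$ are comparable within a block. Thus $\sum W_k H_k \lesssim \sum 1/a_n < \infty$. We can therefore pick $\epsilon_k > 0$ with
	\[
		\epsilon_k \to 0, \qquad W_k / \epsilon_k \to 0, \qquad \sum_k \epsilon_k H_k < \infty.
	\]
	For $j \in J_k$ we set
	\[
		e_j = \epsilon_k \cos 2 \vartheta_j, \qquad
		\tilde{b}_{n_j} = b_{n_j} - \frac{\varsigma e_j}{L_j g_j^2} = b_{n_j} - \frac{a_{n_j} e_j}{\chi_j L_j^2},
	\]
	and we leave the other $b_n$ unchanged. Then $\gamma_n (\tilde{b}_n - b_n) / a_n \to 0$, so $\tau^\circ$ does not change. The total variation of $e_j L_j^{-1} \mathbf{1}_{J_k}(j)$ is $O(\epsilon_k H_k)$, so the new parameters are $\gamma$-tempered. The entry $[Y_j]_{12}$ does not involve the values of $b$ at the nodes. Hence $P_j$, $g_j$ and $h_j$ stay the same, and by \eqref{eq:red}, $\tau_j(x)$ becomes $\tau_j(x) + e_j$. In particular $\tau$ does not change.

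	Let $x$ range over a bounded open interval $I$. Write a real solution of the perturbed system as $\vec{v}_j = \Psi_j \eta_j$. By Lemma~\ref{lem:x}, $h_j(x) - h_j(0)$ and $V_j(x) - V_j(0)$ are $O(g_j^2)$. Consequently,
	\[
		\eta_j = \bigg( \Id + \frac{e_j}{L_j} \begin{pmatrix} -c_j s_j & -s_j^2 \\ c_j^2 & c_j s_j \end{pmatrix} + O(g_j^2) \bigg) \eta_{j-1}.
	\]
	We multiply over a block and evaluate the Riemann sums. Uniformly on $I$, this gives $\eta_j = (\Id + O(\epsilon_k)) \eta_{m_k}$ for $j \in J_k$, and
	\[
		\eta_{m_{k+1}} = \bigg( \Id + \frac{\pi \epsilon_k}{4} \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix} + o(\epsilon_k) \bigg) \eta_{m_k}.
	\]
	Let $Q(\eta)$ be the product of the two coordinates of $\eta$. Then
	\[
		Q(\eta_{m_{k+1}}) - Q(\eta_{m_k}) = \big(\tfrac{\pi}{4} + o(1)\big) \epsilon_k \|\eta_{m_k}\|^2,
	\]
	so $Q(\eta_{m_k})$ is non-decreasing for $k \geq k_0$, with $k_0$ depending only on $I$.

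	A solution with $Q(\eta_{m_{k_0}}) > 0$ has $\|\eta_{m_k}\|$ bounded away from zero. Hence $\sum_{J_k} g_j^2 v_j^2 \gtrsim \min_{J_k} \omega_j$ for large $k$. These minima are not summable, because $(\omega_j) \in \calD_1$ and, by Theorem~\ref{thm:A}, $\sum \omega_j / L_j = \infty$. So the perturbed operator is self-adjoint.

	If a non-zero solution has $v_j = 0$ for some $j \in J_k$, then $\eta_j$ is parallel to $(-s_j, c_j)^t$, and therefore
	\[
		Q(\eta_{m_k}) = \big( -\tfrac{1}{2} \sin 2 \vartheta_j + o(1) \big) \|\eta_{m_k}\|^2.
	\]
	Every distant block contains indices $j_k^\pm$ at which $\pm \sin 2 \vartheta_j > 1/2$. If $k_0$ is large, a non-zero solution with $v_j = 0$ at $j = j_{k_0}^-$ has $Q(\eta_{m_k}) > 0$ for all $k \geq k_0$. So it cannot have $v_j = 0$ at any $j = j_k^+$ with $k > k_0$. By Lemma~\ref{lem:sections}(c), the essential spectrum misses $I$, and $I$ was arbitrary.
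\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}(ii)]
	Choose $(\lambda_k : k \in \NN_0)$ with $|\lambda_k| \leq k$ whose set of finite limit points is $F$. Let $I_k = [4^k, 4^{k+1}) \cap \NN$ and $m_k = 2 \cdot 4^k$. We take
	\[
		a_n = n + 1, \qquad b_n = 2n + 1 + q_n, \qquad q_n = \sqrt{n+1} - \sum_k \rho_k \mathbf{1}_{\{m_k\}}(n),
	\]
	with $\rho_k > 0$ to be chosen. By Carleman's criterion $A$ is self-adjoint. For finitely supported $f$,
	\begin{equation}
		\label{eq:Neumann}
		\sprod{A f}{f} \geq \sum_k Q_k(f), \qquad
		Q_k(f) = \sum_{n, n+1 \in I_k} a_n |f_n + f_{n+1}|^2 + \sum_{n \in I_k} q_n |f_n|^2.
	\end{equation}
	For $\rho_k = 0$ the form $Q_k$ is at least $2^k$ on $\ell^2(I_k)$. We choose $\rho_k$ so that its lowest eigenvalue is $\lambda_k$. The perturbation has rank one, so the other eigenvalues are still at least $2^k$. Testing $Q_k \geq \lambda_k$ on $f_n = (-1)^n \max\{0, 1 - 2^{-k/2} |n - m_k|\}$ gives $\rho_k \lesssim 2^{3k/2}$.

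	Let $\alpha_n \equiv 1$, $\beta_n \equiv 2$ and $\gamma_n = (n+1)^{1/8}$. Then $\gamma_{m_k} \rho_k / a_{m_k} \lesssim 2^{-k/4}$. So the sequences $(\gamma_n \xi_n)$, $(\gamma_n \zeta_n)$ and $(\gamma_n / a_n)$ belong to $\calD_1$ and tend to zero. Thus the parameters are $\gamma$-tempered, \eqref{eq:gamma}--\eqref{eq:comp} hold, and $\tau = \tau^\circ \equiv 0$.

	Let $\psi^k$ be the normalized ground state of $Q_k$, extended by zero. We may assume that $\phi_n = (-1)^n \psi^k_n$ is positive on $I_k$. For $n \in I_k \setminus \{m_k\}$ we have
	\[
		a_n (\phi_{n+1} - \phi_n) - a_{n-1} (\phi_n - \phi_{n-1}) = (q_n - \lambda_k) \phi_n \geq 2^{k-1} \phi_n,
	\]
	where a difference involving a site outside $I_k$ is omitted. By induction from either end of $I_k$, $\phi$ grows by a factor of at least $1 + 2^{-k-3}$ at each step toward $m_k$. So it is at most $\exp(-c 2^k)$ at both ends. Hence the vectors $r^k = (A - \lambda_k) \psi^k$ satisfy $\sum \|r^k\| < \infty$. As the $\psi^k$ are orthonormal, $F \subset \sigmaEss(A)$.

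	Suppose that $x \in \sigmaEss(A) \setminus F$. Take finitely supported unit vectors $f^l$ that tend weakly to zero, with $(A - x) f^l \to 0$. As $l \to \infty$, the sequence
	\[
		(\lambda_k - x) \sprod{f^l}{\psi^k} = \sprod{(A - x) f^l}{\psi^k} - \sprod{f^l}{r^k}, \qquad k \in \NN_0,
	\]
	tends to zero in $\ell^2$. Moreover, $|\lambda_k - x| \geq c$ for large $k$. Let $\Pi$ be the orthogonal projection onto the span of the $\psi^k$. It follows that $\Pi f^l \to 0$ and $(A - x) \Pi f^l \to 0$. So the vectors $\tilde{f}^l = f^l - \Pi f^l$ tend weakly to zero, $\|\tilde{f}^l\| \to 1$ and $\sprod{A \tilde{f}^l}{\tilde{f}^l} \to x$. But \eqref{eq:Neumann} gives $\sprod{A \tilde{f}^l}{\tilde{f}^l} \geq \sum_k 2^k \|\tilde{f}^l \mathbf{1}_{I_k}\|^2 \to \infty$, a contradiction.
\end{proof}

\section{Examples}
\label{sec:9}
In all examples $\alpha_n \equiv 1$ and $\beta_n \equiv -2$, so $\varepsilon = 1$. The value of $b_0$ is arbitrary. In each case Theorem~\ref{thm:A} shows that $A$ is self-adjoint and that $\mu$ is purely absolutely continuous inside the stated half-line.

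\begin{example}[Fast growth]
	\label{ex:1}
	Let $a_n \to \infty$ and $a_{n-1} / a_n \to 1$. Suppose that $(a_{n-1} / a_n), (a_n^{-1/2}) \in \calD_1$ and $\sum a_n^{-1/2} = \infty$. For $(q_n) \in \calD_1$ with limit $q$, set
	\[
		b_n = q_n - a_n \Big( \frac{a_n}{a_{n+1}} \Big)^{1/4} - a_{n-1} \Big( \frac{a_n}{a_{n-1}} \Big)^{1/4}.
	\]
	With $N = 1$ and $L_j = \sqrt{a_j}$ we have $\omega_j = 1$ and $\tau_j(0) = -q_j$. So $\sigmaAC(A) = \sigmaEss(A) = (-\infty, q]$.

	One may take $a_n = (n+2)^2 \log^2(n+2)$. No choice of $\gamma$ makes \cite[Theorem A]{ST2} applicable to this operator. Indeed, \cite[Theorem B]{ST2} would give $\sum \sqrt{\gamma_n} / a_n = \infty$, whereas $\sqrt{\gamma_n} = O(n)$.
\end{example}

\begin{example}[Birth--death processes with rough rates]
	\label{ex:2}
	Let $0 < \kappa \leq 2$. Let $z_n > 0$ satisfy $z_n \to 1$ and $\sum |z_n - 1| (n+1)^{-\kappa/2} < \infty$. Set
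	\[
		a_n = (n+1)^\kappa z_n, \qquad b_n = -a_{n-1} - a_n.
	\]
	Then $\sigmaAC(A) = \sigmaEss(A)$ equals $(-\infty, 0]$ for $\kappa < 2$, and $(-\infty, -\frac{1}{4}]$ for $\kappa = 2$.

	To see this, let $\tilde{g}_j = (j+1)^{-\kappa/4}$ and define
	\[
		g_j = \sum_{k \geq j} \frac{\tilde{g}_k - \tilde{g}_{k+1}}{z_k} = \tilde{g}_j e_j,
		\qquad L_j = a_j g_j^2 = (j+1)^{\kappa/2} z_j e_j^2.
	\]
	The sequence $j \mapsto \mathbf{1}_{j \leq k} (\tilde{g}_k - \tilde{g}_{k+1}) / \tilde{g}_j$ has total variation $O(1/k)$, and $\sum |z_k - 1| / k < \infty$. So $(e_j) \in \calD_1$ and $e_j \to 1$. Since $a_j (g_j - g_{j+1})$ does not depend on $z$, we find
	\[
		\omega_j = z_j e_j^4, \qquad \tau_j(0) = z_j e_j^3 (j+1)^{\kappa - 2} f\big(\tfrac{1}{j+1}\big),
	\]
	where $f$ is analytic near zero and $f(0) = \frac{\kappa}{4} (\frac{3\kappa}{4} - 1)$. Thus Theorem~\ref{thm:A} applies.

	For $\kappa = 2$ and $z_n \equiv 1$ we recover the classical threshold of the continuous dual Hahn polynomials. Here, with $\gamma_n = a_n$, every hypothesis of \cite[Theorem A]{ST2} holds except \eqref{eq:growth}, and $\tau^\circ(x) = x + 1$ while $\tau(x) = x + \frac{1}{4}$. So the correction in \eqref{eq:corr} is needed.
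\end{example}

\begin{example}[Failure of the compatibility condition]
	\label{ex:3}
	For real $s \neq 0$ set
	\[
		a_n = n + 1, \qquad b_n = -(2n + 1) + s (-1)^n \sqrt{n+1}.
	\]
	With $N = 2$ and $\gamma_n = n + 1$ these parameters are $\gamma$-tempered, but the sequence in \eqref{eq:comp} is unbounded. Along each residue class, $n \discr X_n(0)$ is an analytic function of $(n+1)^{-1/2}$ near zero, with limit $-4 s^2$. So it belongs to $\calD_1$. Since $\frakc = 4$, Theorem~\ref{thm:D}(i) gives $\tau(x) = 4x - s^2$ and $\sigmaAC(A) = \sigmaEss(A) = (-\infty, s^2/4]$.
\end{example}

\end{document}
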